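\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator*{\E}{{\bf E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}

\title{Sampling from Convex Polynomial Potentials\\ without a Condition Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fastest algorithms for sampling a logconcave density $e^{-f}$ require $f$ to be well-conditioned, and the algorithms that drop this requirement take a number of steps polynomial in the dimension. We show that neither restriction is needed when $f$ is a convex polynomial of low degree. Let $f$ be any convex polynomial of degree $D$ on $\R^d$ with $e^{-f}$ integrable. After a one-time polynomial-time preprocessing, each further sample, independent of the earlier ones up to total variation error $\epsilon$, costs
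\[
\Lambda^{O(1)}\exp\big(O(\sqrt{\log d\,\log\Lambda})\big),\qquad \Lambda=D\log(d/\epsilon),
\]
evaluations of $\nabla f$. This is $d^{o(1)}$ whenever $D$ and $\log(1/\epsilon)$ are $d^{o(1)}$. We assume no strong convexity, smoothness, sparsity, incoherence or representation as a sum of ridge functions.

The algorithm is Hamiltonian Monte Carlo (HMC). Its analysis rests on (1) a structure theorem, which says that in isotropic position the Hessian of a convex polynomial has norm $d^{o(1)}$ at all but a tiny fraction of points, and (2) a dimension-free bound on the radius of analyticity of typical Hamiltonian trajectories, which uses the Hessian only at typical points.
\end{abstract}

\tableofcontents

\section{Introduction}

Sampling from a density proportional to $e^{-f}$, with $f$ convex on $\R^d$, is a basic step in Bayesian inference, in volume computation and in statistical physics. Two lines of work address it. The first treats arbitrary convex $f$ \cite{KLS97,LV06,KV26,LPST26}. It puts the density in isotropic position and then runs a random walk. The cost does not involve the smoothness of $f$, but it is polynomial in $d$ for every sample, even from a warm start.

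The second line assumes that $m_2 I\preceq\nabla^2 f\preceq M_2 I$ everywhere, and pays a polynomial in the condition number $\kappa=M_2/m_2$. Here the dependence on $d$ has fallen steadily \cite{SL19,CCLZ26}. For fixed $\kappa$ it is now known to be $d^{o(1)}$ \cite{OAI26,GYHLTC26}, and more precisely $\exp((\log d)^{1/2+o(1)})$ \cite{ZS26,ZW26}.

\paragraph{Hamiltonian Monte Carlo.}
A step of HMC draws a velocity $v\sim\N(0,I)$ and follows the ODE
\begin{equation}\label{eq:ham}
x''(s)=-\nabla f(x(s)),\qquad x(0)=x,\quad x'(0)=v.
\end{equation}
This flow preserves the product of the target and $\N(0,I)$. Lee, Song and Vempala \cite{LSV18} observed that a step is cheap whenever the trajectory is close to a low-degree polynomial in $s$. They obtained a polylogarithmic dependence on $d$ for well-conditioned sums of analytic ridge functions under an incoherence assumption, and asked which classes of functions avoid a polynomial dependence on the dimension.

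The general answers cited above all keep the condition number. This excludes very simple potentials. A polynomial of degree greater than two has an unbounded Hessian, so no change of coordinates makes $\kappa$ finite. Restricting the domain is not enough either: the Hessian of $\sum_i x_i^4$ vanishes at the origin and reaches norm $12d$ on the ball of radius $\sqrt d$. So we ask:

\medskip
{\em Is there a natural class of convex functions, defined without reference to conditioning or to a special structure, that can be sampled with almost no dependence on the dimension?}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
{\bf potential} & {\bf given} & {\bf evaluations per sample} & {\bf reference}\\\hline
any convex $f$ & rounding, warm start & $d^2$ & \cite{KLS97,KV26}\\\hline
incoherent ridge sum & minimizer & $\kappa^{1.5}$ + incoherence term & \cite{LSV18}\\\hline
condition number $\kappa$ & minimizer & $\kappa^{7/6}d^{1/6}+\kappa d^{1/3}$ & \cite{SL19}\\\hline
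condition number $\kappa$ & minimizer & $\kappa^{7/6}d^{1/6}+\kappa^{1/2}d^{1/4}$ & \cite{CCLZ26}\\\hline
$\kappa=O(1)$ & minimizer & $d^{o(1)}$ & \cite{OAI26,ZW26}\\\hline
any convex polynomial & rounding, warm start & $d^{o(1)}$ & this paper\\
of degree $d^{o(1)}$ & & &\\\hline
\end{tabular}
\caption{Representative bounds, omitting logarithms and the dependence on accuracy. The first row counts values of $f$ and the others count gradients.}
\end{table}

\subsection{Results}

Low-degree convex polynomials are such a class. Throughout, $d,D\ge2$, $0<\epsilon\le\frac12$, and $\mu$ is the probability measure with density proportional to $e^{-f}$. We call $\mu$ \emph{near-isotropic} if $\frac12I\preceq\Cov(\mu)\preceq2I$.

\begin{theorem}[Sampling]\label{thm:main}
Let $f$ be a convex polynomial of degree at most $D$ such that $\mu$ is near-isotropic, and let $\Lambda=D\log(d/\epsilon)$. Algorithm~\ref{alg:main} maps a point $X$ to a random point $X'$ so that, if $X\sim\mu$, the law of $(X,X')$ is within total variation distance $\epsilon$ of $\mu\otimes\mu$. It uses
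\begin{equation}\label{eq:cost}
\Lambda^{O(1)}\exp\big(O(\sqrt{\log d\,\log\Lambda})\big)
\end{equation}
evaluations of $\nabla f$, and $d$ times that many further arithmetic operations.
\end{theorem}

In particular, if the law of $X$ is at most $W\mu$, then the law of $X'$ is within $W\epsilon$ of $\mu$. For constant $D$ and $\epsilon=d^{-O(1)}$, the bound \eqref{eq:cost} is $\exp(O(\sqrt{\log d\log\log d}))$. This equals the best known bound for potentials with $\kappa=2$ \cite{ZW26}.

Convex polynomials are closed under affine changes of variables. A linear map to near-isotropic position and one approximate sample can be computed in polynomial time, given the usual a priori bounds on the scale of $f$ \cite{LV06}. So both hypotheses of the theorem can be met once and for all.

\begin{corollary}[Independent samples]\label{cor:iid}
Let $f$ be any convex polynomial of degree at most $D$ with $e^{-f}$ integrable. Suppose we are given a linear map that makes $\mu$ near-isotropic, and one point whose law is within $\epsilon$ of $\mu$. Then for every $n$ we can produce $n$ points whose joint law is within $(n+1)\epsilon$ of $\mu^{\otimes n}$. The number of gradient evaluations and matrix-vector products per point is bounded by \eqref{eq:cost}. If $f$ is homogeneous, we can sample the uniform distribution on the convex body $\{f\le1\}$ with the same guarantees.
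\end{corollary}

The class includes $\ell_p$ regression losses for even $p$ with any design matrix, convex lattice field and matrix models with polynomial action, and the polynomial norms of \cite{AKH19}. To our knowledge, no bound subpolynomial in $d$ was known even for general convex quartics.

The main ingredient is a statement about convex polynomials that involves no algorithm.

\begin{theorem}[Convex polynomials are almost well-conditioned]\label{thm:structure}
Let $f$ be a convex polynomial of degree at most $D$ such that $\mu$ is near-isotropic. For every $k\ge C_0(D^2+\log d)$,
\[
\Pr_{X\sim\mu}\big[\|\nabla^2f(X)\|>M\big]\le2e^{-k},\qquad M=k^{C}\exp\big(C\sqrt{\log d\,\log k}\big),
\]
where $C_0$ and $C$ are universal constants.
\end{theorem}

For any smooth logconcave density, the Cram\'er--Rao inequality gives $\E\nabla^2f\succeq\Cov(\mu)^{-1}$. Theorem~\ref{thm:structure} is an approximate converse. Slot, Steurer and Wiedmer \cite{SSW25} proved a structure theorem for convex polynomials whose constants are exponential in the bit size, which suffices for optimization. Our bound is of a different kind: it does not depend on the coefficients at all.

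\begin{remark}
A polynomial dependence of $M$ on $D$ is necessary. Take $f=\frac dD(\|x\|^2/d)^{D/2}$ with even $D\le d$. Then $f(X)$ has the Gamma law of shape $d/D$, so $\mu$ is near-isotropic and the radial second derivative is $\Omega(D)$ with constant probability.

We do not know whether $M$ can be made polylogarithmic in $d$. This is the only source of the second factor in \eqref{eq:cost}. We also do not speed up the preprocessing, and we work with exact real arithmetic.
\end{remark}

The second ingredient is an ODE solver. Theorem~\ref{thm:structure} gives no Lipschitz constant for $\nabla f$ on any convex set, so the solver must work without one.

\begin{theorem}[Informal version of Theorem~\ref{thm:ode}]
Let $f$ be a convex polynomial of degree $D$, and suppose that $\|\nabla^2f\|\le M$ with overwhelming probability under $\mu$. From a random start $(x,v)\sim\mu\otimes\N(0,I)$, the ODE \eqref{eq:ham} can be solved up to time $1/(8D\sqrt M)$, with root mean square error $\epsilon$, using $O(D\log^2(d/\epsilon))$ evaluations of $\nabla f$ in $O(\log(d/\epsilon))$ parallel rounds.
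\end{theorem}

\subsection{HMC and its contraction rate}

Algorithm~\ref{alg:main} is the proximal sampler \cite{LST21}, with HMC as its inner loop. Each outer round makes a very noisy observation $y$ of the current point. The inner loop then resamples the point from its conditional law given $y$, whose potential $f_y$ is a strongly convex polynomial. The constant $c_0$ comes from Lemma~\ref{lem:cov}, and $C_1,C_2$ are fixed in Section~\ref{sec:sampling}.

\begin{algorithm}[h]
\caption{Hamiltonian Monte Carlo for convex polynomials}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Resample}{$x,f,\epsilon$}\Comment{Theorem~\ref{thm:main}}
\State Let $k=\lceil C_1\Lambda^2\rceil$, $q=\lceil C_2\log(dk/\epsilon)\rceil$, and let $M$ be as in Theorem~\ref{thm:strong}.
\State Let $t=c_0/(16k^2)$, $h=1/(8qD\sqrt M)$, $\sigma=2^{-q/2}$ and $N=\lceil30q/(th^2)\rceil$.
\For{$j=1,\dots,q$}
\State Draw $y\sim\N(tx,tI)$ and set $f_y(z)=f(z)-y^\top z+\frac t2\|z\|^2$.
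\For{$i=1,\dots,N$}
\State Draw $v\sim\N(0,I)$ and an exponential time $T$ of mean $h$.
\State $p\gets\textsc{Taylor}(f_y,x,v,q)$.\Comment{Algorithm~\ref{alg:taylor}}
\State Draw the new $x$ from $\N(p(T),2\sigma^2I)$.
\EndFor
\EndFor
\State \Return $x$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

The usual contraction bounds for HMC couple two trajectories and need a bound on the Hessian between them. We use relative entropy instead. Let $P_h$ be the kernel that follows \eqref{eq:ham} exactly for an exponential time of mean $h$.

\begin{lemma}[Contraction bound for HMC]\label{lem:hmc}
Let $f$ be a polynomial with $\nabla^2f\succeq mI$, and let $0<mh^2\le1$. If $\nu$ has a bounded positive density with respect to $\mu$, then
\[
\KL(\nu P_h\|\mu)\le(1-mh^2/9)\,\KL(\nu\|\mu).
\]
\end{lemma}

Entropy decay for randomized HMC with no dependence on smoothness is due to Mitra, Srinivasan, Wang and Wibisono \cite{MSWW26}. We need short integration times, so we include a proof. It uses the Brenier map as a corrector, as in \cite{Lu26}.

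\subsection{Techniques}

To prove Theorem~\ref{thm:structure}, we bound $\E[a^\top\nabla^2f(X)a]$ for random directions $a$ that may depend on $X$. Say that $a$ is \emph{spread over $r$ dimensions} if it is subgaussian and $\E\|a\|^2\approx r$. A Gaussian vector in an $r$-dimensional subspace is an example, and the top eigenvector of $\nabla^2f(X)$ with a random sign has $r=1$.

Isotropy lets us shift the mean of $\mu$ in the direction $a$ at an entropy cost of about $r$. A transport inequality turns this shift into a random displacement $b$ along which $f$ is nearly affine. Because $f$ is a polynomial, Markov's inequality shows that the Hessian is small in the direction $b$, even at base points far from the segment. This is the step that fails for general convex functions.

The vector $b$ has the right mean, but it also fluctuates. We move the base point until it is independent of a noisy observation of $b$. Averaging then removes the observed part of the fluctuation, and the unobserved part is spread over many more dimensions. This bounds the Hessian at spread $r$ by the Hessian at a much larger spread. No vector is spread over more than $d$ dimensions, so the recursion ends.

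The argument borrows two ideas: decomposing a measure through a Gaussian channel \cite{Eld20,EM22}, and comparing an isotropic logconcave vector with a Gaussian by stochastic localization \cite{EL14,BK25}.

For the ODE, the Picard iteration of \cite{LSV18} is not available, since its iterates may leave the region where we control the Hessian. We compute the Taylor coefficients of the trajectory exactly, by interpolation. The remainder involves only points of the true trajectory, and these have law $\mu$. We bound it with a dimension-free Markov--Bernstein inequality under $\mu$. For Gaussian and product measures, such inequalities are studied in \cite{EI20,Kos26}.

\paragraph{Outline of paper.}
Section~\ref{sec:ode} analyzes the ODE solver and Section~\ref{sec:contraction} proves the contraction bounds. Section~\ref{sec:structure}, which depends on neither, proves the structure theorem. Section~\ref{sec:sampling} combines the three. Notation and standard facts are in Appendix~\ref{sec:prelim}.

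\section{ODE Solver for Typical Initial Conditions}\label{sec:ode}

In this section $f$ is a convex polynomial of degree at most $D$.

\begin{definition}
For $M\ge1$, we say that $f$ is \emph{$(M,k)$-smooth} if $\E_\mu\|\nabla^2f\|\le M$ and $\Pr_\mu[\|\nabla^2f\|>M]\le e^{-k}$.
\end{definition}

\subsection{Taylor method}

Comparing coefficients in \eqref{eq:ham} shows that Algorithm~\ref{alg:taylor} returns the Taylor polynomial of $x(s)$ of degree $q-1$. The polynomial in its fourth line has degree at most $j(D-1)$ in $s$, so the interpolation is exact.

\begin{algorithm}[h]
\caption{Taylor method}\label{alg:taylor}
\begin{algorithmic}[1]
\Procedure{Taylor}{$f,x,v,q$}\Comment{Theorem~\ref{thm:ode}}
\State $x_0\gets x$, $x_1\gets v$.
\For{$j=0,\dots,q-3$}
\State Evaluate $\nabla f(x_0+x_1s+\dots+x_js^j)$ at $j(D-1)+1$ distinct values of $s$.
\State Interpolate to find its coefficient $g_j$ of $s^j$, and set $x_{j+2}\gets-g_j/((j+1)(j+2))$.
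\EndFor
\State \Return $p(s)=\sum_{j<q}x_js^j$.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Hamiltonian ODE]\label{thm:ode}
Suppose that $f$ is $(M,k)$-smooth, $\Cov(\mu)\preceq4I$ and $k\ge C(qD+\log d)$. Let $(x,v)\sim\mu\otimes\N(0,I)$. Then for $0\le T\le1/(8D\sqrt M)$,
\[
\|p(T)-x(T)\|_{L^2}\le2\sqrt d\,2^{-q}.
\]
The algorithm uses at most $q^2D$ evaluations of $\nabla f$, in at most $q$ rounds.
\end{theorem}

\subsection{A Markov--Bernstein inequality}

For a vector field $w$, let $\delta w=\nabla f^\top w-\mathrm{div}\,w$. The operator $\delta$ is the adjoint of $\nabla$ in $L^2(\mu)$.

\begin{lemma}\label{lem:mb}
Suppose that $f$ is $(M,k)$-smooth and $k\ge C(n+D+\log d)$. For every polynomial $P$ and every polynomial vector field $w$ of degree at most $n$,
\[
\E_\mu\|\nabla P\|^2\le2Mn\,\E_\mu P^2,\qquad \E_\mu(\delta w)^2\le2M(n+1)\E_\mu\|w\|^2.
\]
\end{lemma}

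\begin{proof}
Split according to whether $\|\nabla^2f\|\le M$. By H\"older's inequality and Fact~\ref{fact:moments},
\begin{align*}
\E[w^\top\nabla^2f\,w]&\le M\E\|w\|^2+e^{-k/4}\|\tr\nabla^2f\|_{L^4}\big\|\|w\|^2\big\|_{L^2}\\
&\le\big(1+e^{-k/4}dC^{D+2n}\big)M\E\|w\|^2\le2M\E\|w\|^2.
\end{align*}
Integrating by parts twice gives
\begin{equation}\label{eq:bochner}
\E(\delta w)^2=\E\Big[w^\top\nabla^2f\,w+\sum_{i,j}\partial_iw_j\,\partial_jw_i\Big]\le2M\E\|w\|^2+\E\|\nabla w\|_F^2.
\end{equation}
Let $N_j=\sum_\alpha\E(\partial_\alpha P)^2$, where $\alpha$ runs over all sequences of $j$ indices. Cauchy--Schwarz and \eqref{eq:bochner} give
\[
N_{j+1}=\sum_\alpha\E[\partial_\alpha P\cdot\delta\nabla\partial_\alpha P]\le\sqrt{N_j(2MN_{j+1}+N_{j+2})}.
\]
Hence $N_{j+1}/N_j\le2M+N_{j+2}/N_{j+1}$ for $j<\deg P$. Since $N_{\deg P+1}=0$, summing over $j$ gives $N_1\le2MnN_0$. For the second claim, apply the first to each coordinate of $w$ in \eqref{eq:bochner}.
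\end{proof}

\subsection{Proof of the ODE guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
All norms are taken under $\mu\otimes\N(0,I)$. Differentiation along the flow is the operator
\[
\LL P=v^\top\nabla_xP-\nabla f(x)^\top\nabla_vP=\delta_v\nabla_xP-\delta_x\nabla_vP.
\]
Here $\delta_x$ and $\delta_v$ are the adjoints for $\mu$ and $\N(0,I)$, and the two divergence terms cancel. Lemma~\ref{lem:mb} applies in the variable $x$, and also in the variable $v$ with $M=1$. So every polynomial $P(x,v)$ of degree $n\le qD$ satisfies
\[
\|\LL P\|_{L^2}\le4\sqrt M(n+1)\|P\|_{L^2}.
\]
The coordinates of $\LL^jx$ have degree at most $1+j(D-2)\le(j+1)D-1$. Starting from $x-\E x$, whose norm is at most $2\sqrt d$, we obtain
\[
\|\LL^qx\|_{L^2}\le2\sqrt d\,(4D\sqrt M)^q\,q!.
\]
The flow preserves $\mu\otimes\N(0,I)$, so the same bound holds for $x^{(q)}(s)$ at every time $s$. Taylor's formula with integral remainder now gives $\|p(T)-x(T)\|_{L^2}\le2\sqrt d(4D\sqrt M\,T)^q$.
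\end{proof}

\section{Contraction Bounds}\label{sec:contraction}

We first treat the inner loop.

\begin{proof}[Proof of Lemma~\ref{lem:hmc}]
Start the flow from $\nu\otimes\N(0,I)$, and let $(x,v)$ be the state at the exponential time. Let $\nu'=\nu P_h$ be the law of $x$, and put
\[
E=\KL(\nu'\|\mu),\qquad K=\E\KL\big(\mathrm{law}(v\mid x)\,\big\|\,\N(0,I)\big).
\]
The flow preserves $\mu\otimes\N(0,I)$. So the law of $(x,v)$ has a bounded positive density with respect to this measure, and $E+K\le\KL(\nu\|\mu)$. We show that $K\ge mh^2E/8$, which implies the lemma.

Let $\nabla\psi$, with $\psi$ convex, be the Brenier map from $\nu'$ to $\mu$. Let $\nabla^2\psi$ be its Alexandrov Hessian, and let $w=x-\nabla\psi(x)$. We claim that
\begin{equation}\label{eq:virial}
\E[v^\top w]\le h\,\E\big[\|v\|^2-v^\top\nabla^2\psi\,v-\nabla f^\top w\big].
\end{equation}
For a smooth compactly supported $g(x,v)$, the expectation of $g$ at the exponential time equals its initial expectation plus $h\E[\LL g]$. Take $g=\chi(H/R)\,v^\top w$, where $H=f(x)+\frac12\|v\|^2$, $\chi$ is a decreasing cutoff, and $\psi$ is replaced by a mollification. The initial expectation vanishes because $g$ is odd in $v$. The cutoff contributes no derivative because $\LL H=0$. Remove the mollification, using Fatou's lemma on the nonnegative term $v^\top\nabla^2\psi\,v$, and let $R\to\infty$. This proves \eqref{eq:virial}.

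For $S\succ0$, the function $\exp(\frac12v^\top(I-S)v)$ has Gaussian mean $(\det S)^{-1/2}$. So the variational formula for entropy, applied conditionally on $x$, gives
\[
\E[\|v\|^2-v^\top\nabla^2\psi\,v]\le2K-\E\log\det\nabla^2\psi.
\]
The Monge--Amp\`ere equation, which holds $\nu'$-almost everywhere \cite{McC97}, reads
\[
-\log\det\nabla^2\psi-\nabla f^\top w=-\log\frac{\d\nu'}{\d\mu}(x)-\Delta(\nabla\psi(x),x),
\]
where $\Delta\ge0$ is the Bregman divergence of $f$. Hence the right side of \eqref{eq:virial} is at most $h(2K-E)$.

By Fact~\ref{fact:transport}, $\E\|w\|^2\le2E/m$ and $\E\|\E[v\mid x]\|^2\le2K$. So the left side of \eqref{eq:virial} is at least $-2\sqrt{EK/m}$. Therefore
\[
E\le2K+2\sqrt{EK/(mh^2)}\le2K+\frac E2+\frac{2K}{mh^2},
\]
and $E\le8K/(mh^2)$.
\end{proof}

Next we show that each outer round halves the information about the past. This is an averaged form of the entropy conservation of Chen and Eldan \cite{CE22}. We use the localization process $Y_s$, with mean $\bar x_s$ and covariance $\Sigma_s$, defined in Appendix~\ref{sec:localization}.

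\begin{lemma}[Contraction of the outer loop]\label{lem:outer}
Let $\mu$ be logconcave with $\Cov(\mu)\preceq2I$. Let $k\ge C_0\log d$, $\tau=c_0/k^2$ and $t=\tau/16$. Let $X\sim\mu$ be jointly distributed with a random variable $a$, and let $Y_s=sX+B_s$ with $B$ independent of $(a,X)$. Then
\[
\I(a;Y_t)\le\tfrac12\I(a;X)+e^{-k/4}.
\]
\end{lemma}

\begin{proof}
Let $u_s=\E[X\mid a,Y_{[0,s]}]-\bar x_s$ and $U=\sup_{s\le\tau}\|u_s\|_{L^2}$. Apply \eqref{eq:duncan} with and without conditioning on $a$, and subtract. This gives
\[
\I(a;Y_{[0,t]})=\frac12\int_0^t\E\|u_s\|^2\d s\le\frac t2U^2.
\]
The law of $X$ given $Y_{[0,\tau]}$ is $\tau$-strongly logconcave. So Fact~\ref{fact:transport} gives
\[
\E\|u_\tau\|^2\le\frac2\tau\I(a;X\mid Y_{[0,\tau]})\le\frac2\tau\I(a;X).
\]
Since $\d\bar x_r=\Sigma_r((X-\bar x_r)\d r+\d B_r)$, for $s\le\tau$ we have
\[
u_s=\E\Big[u_\tau+\int_s^\tau\Sigma_ru_r\,\d r\ \Big|\ a,Y_{[0,s]}\Big].
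\]
By Lemma~\ref{lem:cov}, $\|\Sigma_r\|\le3$ outside an event of probability $e^{-k}$. By Jensen's inequality and Fact~\ref{fact:moments}, $\|\tr\Sigma_r\|_{L^8}\le Cd$ and $\|u_r\|_{L^8}\le C\sqrt d$. Hence
\[
U\le\sqrt{2\I(a;X)/\tau}+3\tau U+Cd^{3/2}e^{-k/4}.
\]
As $3\tau\le\frac12$, we get $U^2\le16\,\I(a;X)/\tau+Cd^3e^{-k/2}$, and the claim follows.
\end{proof}

\section{Convex Polynomials Are Almost Well-conditioned}\label{sec:structure}

In this section we prove the following version of Theorem~\ref{thm:structure} for potentials with a small amount of strong convexity.

\begin{theorem}\label{thm:strong}
Let $k\ge C_0(D^2+\log d)$. Let $f$ be a polynomial of degree at most $D$ with $\nabla^2f\succeq k^{-3}I$ and $\frac38I\preceq\Cov(\mu)\preceq4I$. Then every probability measure $\nu\le e^k\mu$ satisfies
\[
\E_\nu\|\nabla^2f\|\le M:=k^C\exp\big(C\sqrt{\log d\,\log k}\big).
\]
In particular, $f$ is $(M,k)$-smooth.
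\end{theorem}

The last assertion follows by taking $\nu=\mu$, and by conditioning $\mu$ on the event $\|\nabla^2f\|>M$ if that event had probability more than $e^{-k}$. The proof has three parts: (a) a deterministic lemma that moves curvature bounds between base points, (b) two constructions with subgaussian vectors, and (c) a recursion on the spread.

\subsection{Moving the base point}

Recall that $\Delta(x,y)=f(x)-f(y)-\nabla f(y)^\top(x-y)$.

\begin{lemma}[Transfer of curvature]\label{lem:transfer}
Let $f$ be a convex polynomial of degree at most $D$. For all $x,x_0,y,b\in\R^d$,
\[
b^\top\nabla^2f(x)\,b\le\Gamma\,\big(\Delta(x,x_0)+\Delta(y,x_0)+\Delta(y+b,y)\big),\qquad\Gamma=CD^{22}.
\]
\end{lemma}

\begin{proof}
Let $\beta=1/(2D^2)$. Suppose that a univariate polynomial $\phi$ of degree at most $D$ satisfies $|\phi|\le E$ on $[0,1]$. Markov's inequality gives $|\phi^{(j)}|\le\beta^{-j}E$ on $[0,1]$. By Taylor's formula, $|\phi|\le3E$ on $[-\beta,1+\beta]$.

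Apply this to $\phi(u)=\Delta(y+u(x-y),y)$, which lies between $0$ and $\Delta(x,y)$ on $[0,1]$. Since $\phi'(1)=\Delta(x,y)+\Delta(y,x)$, we get
\begin{equation}\label{eq:sym}
\Delta(y,x)\le2D^2\Delta(x,y).
\end{equation}

Next we show that, with $s=\beta^2/2$ and for all $x,y,b$,
\begin{equation}\label{eq:move}
\Delta(x+sb,x)\le6E,\qquad\text{where }E=\Delta(x,y)+\Delta(y+b,y).
\end{equation}
The function $g=\Delta(\cdot,y)$ is convex and nonnegative. By the first paragraph, $g\le3E$ at the point $x'=x+\beta(x-y)$ and at the points $y+ub$ with $-\beta\le u\le1$. Now
\[
\frac{x'+\beta(y+ub)}{1+\beta}=x+\frac{\beta u}{1+\beta}\,b,
\]
so convexity gives $g(x\pm sb)\le3E$. Therefore
\[
\Delta(x+sb,x)\le\Delta(x+sb,x)+\Delta(x-sb,x)=g(x+sb)+g(x-sb)-2g(x)\le6E.
\]

Use \eqref{eq:move} to move from $y$ to $x_0$ and then from $x_0$ to $x$. With \eqref{eq:sym} this gives
\[
\Delta(x+s^2b,x)\le6\Delta(x,x_0)+36\big(2D^2\Delta(y,x_0)+\Delta(y+b,y)\big).
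\]
Finally, Markov's inequality for $u\mapsto\Delta(x+us^2b,x)$ gives $s^4\,b^\top\nabla^2f(x)b\le\beta^{-2}\Delta(x+s^2b,x)$.
\end{proof}

\subsection{Subgaussian directions}

We call a random vector $a\in\R^d$ \emph{subgaussian} if $\E e^{\theta^\top a}\le e^{\|\theta\|^2/2}$ for all $\theta$. Then $\E a=0$, $\E\|a\|^2\le d$ and $\E\|a\|^4\le Cd^2$. Conditional expectations and averages of subgaussian vectors are subgaussian. The first lemma says that the part of a vector missed by a noisy observation is a small multiple of a subgaussian vector.

\begin{lemma}[Residual of an observation]\label{lem:residual}
Let $\E\|z\|^2\le r$ and $y=\sqrt\lambda\,z+g$, where $g\sim\N(0,I)$ is independent of $z$. Let $w$ be any random variable that determines $y$. Then
\[
z=\E[z\mid w]+\frac2{\sqrt\lambda}\,z',
\]
where $z'$ is subgaussian and $\E\|z'\|^2\le\lambda r/4$.
\end{lemma}

\begin{proof}
We have $2z'=\sqrt\lambda(z-\E[z\mid w])=\E[g\mid w]-g$. The first expression gives the second moment. The second shows that $z'$ is the average of two subgaussian vectors.
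\end{proof}

The second lemma is where we use the lower bound on the covariance. It shifts the mean of $\mu$ in a given subgaussian direction, at an information cost comparable to the squared length of that direction.

\begin{lemma}[Shifting the mean]\label{lem:shift}
Let $\mu$ be logconcave with mean $\bar x_0$ and $\frac38I\preceq\Cov(\mu)\preceq4I$, and let $k\ge\log(2d)$. Let $a$ be subgaussian with $\E\|a\|^2\le r$. Then $a$ can be coupled with $X^+\sim\mu$ so that
\[
\I(a;X^+)\le r,\qquad\E[X^+\mid a]=\bar x_0+\eta\,(a-\zeta).
\]
Here $\eta=\sqrt{c_0/32}\,k^{-2}$, and $\zeta$ is a function of $a$ with $\|\zeta\|_{L^2}\le C\sqrt d\,2^{-k/2}$ and $\|\zeta\|_{L^4}\le Ck^2\sqrt d$.
\end{lemma}

\begin{proof}
We couple $a$ to a standard Gaussian $G$, and $G$ to $X^+$.

\textbf{Coupling $a$ with a Gaussian:}
We construct subgaussian vectors $a_0=a,a_1,\dots,a_k$, each a function of $a$. Given $a_j$, let $Z_s=sa_j+B_s$ for $s\le\frac12$, with $B$ an independent Brownian motion, and let $\hat a_s=\E[a_j\mid Z_{[0,s]}]$. Put
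\[
G_j=\sqrt2\Big(Z_{1/2}-\int_0^{1/2}\hat a_s\,\d s\Big),\qquad a_{j+1}=2\int_0^{1/2}\E[\hat a_s\mid a]\,\d s.
\]
The innovation process of $Z$ is a Brownian motion, so $G_j\sim\N(0,I)$. Also $a_{j+1}$ is subgaussian, and $\E[G_j\mid a]=(a_j-a_{j+1})/\sqrt2$.

Since $a_j$ is subgaussian, the variational formula for entropy shows that any other law for $a_j$ has a mean whose squared norm is at most twice its relative entropy. With \eqref{eq:duncan}, this gives
\[
\E\|\hat a_s\|^2\le2\,\I(a_j;Z_{[0,s]})\le s\E\|a_j\|^2.
\]
Hence $\E\|a_{j+1}\|^2\le\frac12\E\|a_j\|^2$ and $\I(a;G_j)\le r/4$. Let $G=G_J$, where $J$ is independent and uniform in $\{0,\dots,k-1\}$. Then $G\sim\N(0,I)$, and by convexity of relative entropy $\I(a;G)\le r/4$. Moreover
\begin{equation}\label{eq:aG}
\E[G\mid a]=\frac{a-a_k}{\sqrt2\,k},\qquad\E\|a_k\|^2\le2^{-k}d.
\end{equation}

\textbf{Coupling a Gaussian with $\mu$:}
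On a separate probability space, write $X^+=\bar x_0+\int_0^\infty\Sigma_s\d W_s$ as in Appendix~\ref{sec:localization}. Let $\tau=c_0/k^2$, and let $\tau'$ be the minimum of $\tau$ and the first time that $\|\Sigma_s-\Sigma_0\|>\frac18$. Up to time $\tau'$ we have $\Sigma_s\succeq\frac14I$. Set $U_s=\frac14\Sigma_s^{-1}1_{s\le\tau'}$ and $V_s=(I-U_s^2)^{1/2}$. With an independent Brownian motion $W'$, define
\[
\d\widetilde W=U\,\d W+V\,\d W',\qquad\d W''=V\,\d W-U\,\d W'.
\]
The pair $(\widetilde W,W'')$ is a standard Brownian motion in $\R^{2d}$, and $\d W=U\d\widetilde W+V\d W''$. Thus
\[
X^+=\bar x_0+\tfrac14\widetilde W_{\tau'}+\int_0^\infty\Sigma_sV_s\,\d W''_s.
\]
The process $W''$ remains a Brownian motion when the whole path $\widetilde W$ is added to the filtration. So the last integral has conditional mean zero given $\widetilde W$. With $G=\widetilde W_\tau/\sqrt\tau$, we conclude that
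\begin{equation}\label{eq:GX}
\E[X^+\mid G]=\bar x_0+\frac{\sqrt\tau}4(G-\zeta_1),\qquad\zeta_1=\frac{\E[\widetilde W_\tau-\widetilde W_{\tau'}\mid G]}{\sqrt\tau}.
\end{equation}
By Lemma~\ref{lem:cov}, $\E\|\zeta_1\|^2\le d\Pr[\tau'<\tau]\le de^{-k}$.

\textbf{Combining the two:}
Glue the couplings so that $a\to G\to X^+$ is a Markov chain. Then $\I(a;X^+)\le r$. By \eqref{eq:aG} and \eqref{eq:GX}, the formula for $\E[X^+\mid a]$ holds with $\zeta=a_k+\sqrt2\,k\E[\zeta_1\mid a]$, and this gives the $L^2$ bound. The $L^4$ bound follows from $\zeta=a-\eta^{-1}\E[X^+-\bar x_0\mid a]$ and Fact~\ref{fact:moments}.
\end{proof}

\subsection{Recursion on the spread}

Fix $f$ and $k$ as in Theorem~\ref{thm:strong}, and write $m=k^{-3}$. For $r\ge1$, define
\[
F(r)=\sup\E\big[a^\top\nabla^2f(X)\,a\big].
\]
The supremum is over all joint laws of $(X,a)$ in which the law of $X$ is at most $e^k\mu$ and $a$ is subgaussian with $\E\|a\|^2\le r$. The function $F$ is finite and nondecreasing, and it is constant for $r\ge d$. A unit top eigenvector of $\nabla^2f(X)$ with an independent random sign is subgaussian. Therefore
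\begin{equation}\label{eq:F1}
\E_\nu\|\nabla^2f\|\le F(1)\qquad\text{for every }\nu\le e^k\mu.
\end{equation}

\begin{lemma}[Recursion]\label{lem:recursion}
For all $r\ge1$ and $R\ge1/m$,
\[
\sqrt{F(r)}\le\frac4{\eta\sqrt{mR}}\sqrt{F(Rr)}+\frac2\eta\sqrt{\Gamma Rr}+\frac14\sqrt{F(1)}.
\]
\end{lemma}

\begin{proof}
Fix a pair $(X,a)$ as in the definition of $F(r)$, and let $\nu$ be the law of $X$. Put $\lambda=mR\ge1$. For a random vector $z$ defined jointly with $X$, write
\[
\|z\|_*=\E\big[z^\top\nabla^2f(X)z\big]^{1/2}.
\]
This is a seminorm. By Jensen's inequality, it does not increase when we take a conditional expectation given a $\sigma$-field that contains $X$.

\textbf{Limiting the dependence between $a$ and $X$:}
Let $y_0=\sqrt\lambda\,a+g_0$, with $g_0$ an independent standard Gaussian, and let $\hat a=\E[a\mid y_0]$. Then $\hat a$ is subgaussian, $\E\|\hat a\|^2\le r$, and $\I(X;\hat a)\le\lambda r/2$ by \eqref{eq:channel}. Lemma~\ref{lem:residual} gives
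\begin{equation}\label{eq:step1}
\|a\|_*\le\|\hat a\|_*+\frac2{\sqrt\lambda}\sqrt{F(Rr)}.
\end{equation}
Let $\nu_{\hat a}$ be the law of $X$ given $\hat a$. Then
\begin{equation}\label{eq:klX}
\E\KL(\nu_{\hat a}\|\mu)=\I(X;\hat a)+\KL(\nu\|\mu)\le\lambda r/2+k.
\end{equation}
The number $\|\hat a\|_*$ depends only on the joint law of $(X,\hat a)$. We now realize this law on a new probability space, starting from $\hat a$ and drawing $X$ last.

\textbf{A displacement in the direction $\hat a$:}
Apply Lemma~\ref{lem:shift} to $\hat a$ to get $X^+$ and $\zeta$. Conditionally on $\hat a$, use Fact~\ref{fact:transport} to couple $X^+$ with a point $X_1\sim\mu$. Then $X_1$ is independent of $\hat a$. The displacement $b=X^+-X_1$ satisfies
\begin{equation}\label{eq:b}
\E\Delta(X_1+b,X_1)\le r,\qquad\E\|b\|^2\le2r/m,\qquad\E[b\mid\hat a]=\eta(\hat a-\zeta).
\end{equation}
Let $y_1=\sqrt\lambda\,b+g_1$, with $g_1$ an independent standard Gaussian. Put $w=(\hat a,y_1)$ and $\hat b=\E[b\mid w]$. By Lemma~\ref{lem:residual},
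\[
b=\hat b+\frac2{\sqrt\lambda}\,b',\qquad b'\text{ subgaussian},\qquad\E\|b'\|^2\le Rr.
\]
Since $X_1$ is independent of $\hat a$, \eqref{eq:channel} gives
\begin{equation}\label{eq:klX1}
\I(X_1;w)=\I(X_1;y_1\mid\hat a)\le\frac\lambda2\E\|b\|^2\le Rr.
\end{equation}

\textbf{A base point that forgets $y_1$:}
Conditionally on $w$, use Fact~\ref{fact:transport} twice. First couple $X_1$ with a point $X_0\sim\mu$, and then couple $X_0$ with a point $X\sim\nu_{\hat a}$. The pair $(X,\hat a)$ has the required law. The law of $X$ given $w$ depends only on $\hat a$, so $X$ and $y_1$ are conditionally independent given $\hat a$. By \eqref{eq:klX1} and \eqref{eq:klX},
\[
\E\Delta(X_1,X_0)\le Rr,\qquad\E\Delta(X,X_0)\le\lambda r/2+k.
\]
Since $\lambda\le R$ and $k\le1/m\le R$, Lemma~\ref{lem:transfer} and \eqref{eq:b} give
\begin{equation}\label{eq:soft}
\|b\|_*^2\le\Gamma(\lambda r/2+k+Rr+r)\le4\Gamma Rr.
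\end{equation}

\textbf{Averaging:}
By conditional independence, $\E[\hat b\mid X,\hat a]=\E[\hat b\mid\hat a]=\eta(\hat a-\zeta)$. That is,
\[
\hat a=\zeta+\frac1\eta\,\E\Big[b-\frac2{\sqrt\lambda}\,b'\ \Big|\ X,\hat a\Big].
\]
The pair $(X,b')$ is admissible in the definition of $F(Rr)$. With \eqref{eq:soft}, this gives
\begin{equation}\label{eq:step2}
\|\hat a\|_*\le\|\zeta\|_*+\frac2\eta\sqrt{\Gamma Rr}+\frac2{\eta\sqrt\lambda}\sqrt{F(Rr)}.
\end{equation}

It remains to bound $\|\zeta\|_*$. Let $P=\tr\nabla^2f\ge0$. H\"older's inequality with $\nu\le e^k\mu$, Fact~\ref{fact:moments} and \eqref{eq:F1} give
\[
\|P\|_{L^4(\nu)}\le e^{1/4}\|P\|_{L^{4k}(\mu)}\le(Ck)^D\,dF(1).
\]
Hence
\[
\|\zeta\|_*^2\le\|P\|_{L^4(\nu)}\|\zeta\|_{L^4}\|\zeta\|_{L^2}\le(Ck)^{D+2}d^2\,2^{-k/2}F(1)\le F(1)/16,
\]
because $k\ge C_0(D^2+\log d)$. Combine this with \eqref{eq:step1} and \eqref{eq:step2}, use $\eta\le1$, and take the supremum over $(X,a)$.
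\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For $0<\gamma\le1$, let $\Phi=\sup_{r\ge1}F(r)/r^{1-\gamma}$. Since $F$ is constant beyond $d$, the supremum is finite and may be restricted to $1\le r\le d$. Let $L=4/(\eta\sqrt m)=k^{O(1)}$ and $R=(4L)^{2/\gamma}\ge1/m$. Dividing Lemma~\ref{lem:recursion} by $r^{(1-\gamma)/2}$ gives
\[
\sqrt\Phi\le LR^{-\gamma/2}\sqrt\Phi+\frac2\eta\sqrt{\Gamma Rd^\gamma}+\frac14\sqrt\Phi=\frac12\sqrt\Phi+\frac2\eta\sqrt{\Gamma Rd^\gamma}.
\]
Therefore
\[
F(1)\le\Phi\le16\,\Gamma\eta^{-2}(4L)^{2/\gamma}d^\gamma\le k^{O(1/\gamma)}d^\gamma.
\]
Choose $\gamma=\min\{1,\sqrt{\log k/\log d}\}$ and use \eqref{eq:F1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $t=c_0/(16k^2)\ge k^{-3}$ and $y=tX+B_t$. Given $y$, the point $X$ has potential $f_y$, which is a polynomial of degree at most $D$ with $\nabla^2f_y=\nabla^2f+tI$. By Lemma~\ref{lem:cov}, with probability at least $1-e^{-k}$ the conditional covariance lies between $\frac38I$ and $\frac{17}8I$. For such $y$, Theorem~\ref{thm:strong} shows that $\|\nabla^2f(X)\|>M$ has conditional probability at most $e^{-k}$.
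\end{proof}

\section{Sampling from Convex Polynomial Potentials}\label{sec:sampling}

We compare Algorithm~\ref{alg:main} with an ideal chain that preserves $\mu$ exactly, using one elementary observation. Suppose two Markov chains have the same initial law. Then the total variation distance between their trajectories is at most the sum of the distances between their transition kernels, each averaged over the law of the \emph{ideal} chain. So we only ever need error bounds at points distributed according to the target.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix $C_2$ first and then take $C_1$ large. Since $D\le\sqrt{k/C_1}$, we then have $k\ge C_0(D^2+\log d)$, $k\ge C(qD+\log d)$ and $t\ge k^{-3}$.

Let $\mu_y$ be the law with potential $f_y$. It is the conditional law of $X\sim\mu$ given $y\sim\N(tX,tI)$. Call $y$ \emph{good} if $\frac38I\preceq\Cov(\mu_y)\preceq4I$. By Lemma~\ref{lem:cov}, $y$ is good with probability at least $1-e^{-k}$. For good $y$, Theorem~\ref{thm:strong} shows that $f_y$ is $(M,k)$-smooth.

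\textbf{The ideal inner loop:}
Fix a good $y$. An ideal step applies the kernel $P_h$ for $f_y$ to reach a point $x$. It then forms $z=x+\sigma\xi$ with $\xi\sim\N(0,I)$, and draws the new point from the conditional law of $x\sim\mu_y$ given $z$. Both parts preserve $\mu_y$.

Start from $x^{(0)}\sim\mu_y$, and let $z_1$ be the value of $z$ in the first step. Given $z_1$, the law of $x^{(1)}$ has a bounded positive density with respect to $\mu_y$, and later steps keep this property. By \eqref{eq:channel}, $\I(z_1;x^{(1)})\le2d/\sigma^2$. Lemma~\ref{lem:hmc} with $m=t$ and the data processing inequality give
\[
\I(x^{(0)};x^{(N)})\le\I(z_1;x^{(N)})\le(1-th^2/9)^{N-1}\,2d\,2^q\le d\,2^{-q}.
\]
By Pinsker's inequality, $(x^{(0)},x^{(N)})$ is within $\sqrt d\,2^{-q/2}$ of $\mu_y\otimes\mu_y$.

\textbf{The error of one step:}
First replace the conditional draw by $z-\sigma\xi'$, where $\xi'$ is an independent standard Gaussian. The error is the total variation distance between $(z,\xi)$ and $(z,\xi')$. By convexity, this is at most the expected distance between the translates of $\mu_y$ by $\sigma\xi$ and $\sigma\xi'$. Since $\E_{\mu_y}\|\nabla f_y\|^2=\E_{\mu_y}\tr\nabla^2f_y\le dM$, the error is at most
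\[
\frac\sigma2\,\E\big|(\xi-\xi')^\top\nabla f_y\big|\le\sigma\sqrt{dM}.
\]
The new point now has law $\N(x(T),2\sigma^2I)$.

Next replace $x(T)$ by $p(T)$. The event $T>qh=1/(8D\sqrt M)$ has probability $e^{-q}$. Off this event, Theorem~\ref{thm:ode} bounds the error by $\E\|p(T)-x(T)\|/\sigma\le2\sqrt d\,2^{-q}/\sigma$.

With $\sigma=2^{-q/2}$, the total error of one step is at most $4\sqrt{dM}\,2^{-q/2}$. So, on average over its input from $\mu_y$, the inner loop is within $5N\sqrt{dM}\,2^{-q/2}$ of a fresh draw from $\mu_y$.

\textbf{The outer loop:}
In the ideal outer chain $X^{(0)},X^{(1)},\dots$, each inner loop is replaced by a fresh draw from $\mu_y$. All its states have law $\mu$, and the input of each inner loop has conditional law $\mu_y$. By \eqref{eq:channel}, $\I(X^{(0)};X^{(1)})\le d$. Lemma~\ref{lem:outer} with $a=X^{(0)}$ gives
\[
\I(X^{(0)};X^{(j+1)})\le\tfrac12\I(X^{(0)};X^{(j)})+e^{-k/4}.
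\]
Hence $\I(X^{(0)};X^{(q)})\le2^{1-q}d+2e^{-k/4}$. By Pinsker's inequality and the previous steps, the distance between $(X,X')$ and $\mu\otimes\mu$ is at most
\[
\sqrt{2^{-q}d+e^{-k/4}}+q\big(e^{-k}+5N\sqrt{dM}\,2^{-q/2}\big).
\]
We have $q\le k$, $N\le k^{O(1)}M$ and $M\le(dk)^{O(1)}$. So this expression is at most $(dk)^{O(1)}2^{-q/2}+2ke^{-k/8}$. It is at most $\epsilon$ when $C_2$, and then $C_1$, are large enough.

\textbf{Cost:}
There are $qN$ calls to \textsc{Taylor}, each using at most $q^2D$ gradients and $k^{O(1)}d$ arithmetic operations. The total number of gradients is $k^{O(1)}M$. Since $k=O(\Lambda^2)$, this is \eqref{eq:cost}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Work in the coordinates where $\mu$ is near-isotropic. A gradient in these coordinates costs one evaluation of $\nabla f$ and two matrix-vector products. Call Algorithm~\ref{alg:main} $n$ times, feeding each output to the next call, and compare with the ideal chain of independent samples. The initial point contributes error $\epsilon$, and so does each call.

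Now let $f$ be homogeneous of degree $D$. If $X\sim\mu$ and $U$ is uniform on $[0,1]$, polar integration shows that $U^{1/d}X/f(X)^{1/D}$ is uniform on $\{f\le1\}$. The value $f(X)=X^\top\nabla f(X)/D$ costs one more gradient.
\end{proof}

\begin{thebibliography}{GYHLTC26}\small
\bibitem[AKH19]{AKH19} A.~A. Ahmadi, E.~de Klerk and G.~Hall. Polynomial norms. \emph{SIAM J. Optim.}, 2019.
\bibitem[BK25]{BK25} P.~Bizeul and B.~Klartag. Distances between non-symmetric convex bodies: optimal bounds up to polylog factors. Preprint, 2025.
\bibitem[BKL26]{BKL26} P.~Bizeul, B.~Klartag and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.
\bibitem[CCLZ26]{CCLZ26} F.~Chen, S.~Chewi, J.~Lu and M.~S. Zhang. Smoothed Picard Hamiltonian Monte Carlo. arXiv:2609.06906.
\bibitem[CE22]{CE22} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
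\bibitem[Cor17]{Cor17} D.~Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. \emph{Canad. J. Math.}, 2017.
\bibitem[CW01]{CW01} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.}, 2001.
\bibitem[Dun70]{Dun70} T.~E. Duncan. On the calculation of mutual information. \emph{SIAM J. Appl. Math.}, 1970.
\bibitem[EI20]{EI20} A.~Eskenazis and P.~Ivanisvili. Dimension independent Bernstein--Markov inequalities in Gauss space. arXiv:1808.01273.
\bibitem[EL14]{EL14} R.~Eldan and J.~Lehec. Bounding the norm of a log-concave vector via thin-shell estimates. \emph{Geometric Aspects of Functional Analysis}, 2014.
\bibitem[Eld13]{Eld13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 2013.
\bibitem[Eld20]{Eld20} R.~Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields}, 2020.
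\bibitem[EM22]{EM22} A.~El Alaoui and A.~Montanari. An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory}, 2022.
\bibitem[GYHLTC26]{GYHLTC26} W.~Guo, B.~Yuan, Y.~He, J.~Liang, M.~Tao and Y.~Chen. Subpolynomial-query proximal sampling beyond log-concavity. arXiv:2611.03442.
\bibitem[Kla23]{Kla23} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inveniendi Analytica}, 2023.
\bibitem[KLS97]{KLS97} R.~Kannan, L.~Lov\'asz and M.~Simonovits. Random walks and an $O^*(n^5)$ volume algorithm for convex bodies. \emph{Random Structures Algorithms}, 1997.
\bibitem[Kos26]{Kos26} E.~Kosov. Dimension-free Markov--Bernstein inequalities for product measures. arXiv:2606.13575.
\bibitem[KV26]{KV26} Y.~Kook and S.~S. Vempala. A unified complexity bound for logconcave sampling. arXiv:2606.12694.
\bibitem[LPST26]{LPST26} Y.~P. Liu, R.~Peng, A.~Stepin and C.~Tang. Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706.
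\bibitem[LST21]{LST21} Y.~T. Lee, R.~Shen and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. \emph{COLT}, 2021.
\bibitem[LSV18]{LSV18} Y.~T. Lee, Z.~Song and S.~S. Vempala. Algorithmic theory of ODEs and sampling from well-conditioned logconcave densities. arXiv:1812.06243.
\bibitem[Lu26]{Lu26} J.~Lu. A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics. Preprint, 2026.
\bibitem[LV06]{LV06} L.~Lov\'asz and S.~Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. \emph{FOCS}, 2006.
\bibitem[McC97]{McC97} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 1997.
\bibitem[MSWW26]{MSWW26} S.~Mitra, V.~Srinivasan, X.~Wang and A.~Wibisono. Accelerated mixing time of randomized Hamiltonian Monte Carlo. arXiv:2607.12902.
\bibitem[OAI26]{OAI26} OpenAI. Subpolynomial query complexity for well-conditioned log-concave sampling. Preprint, github.com/openai/math, 2026.
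\bibitem[SL19]{SL19} R.~Shen and Y.~T. Lee. The randomized midpoint method for log-concave sampling. \emph{NeurIPS}, 2019.
\bibitem[SSW25]{SSW25} L.~Slot, D.~Steurer and M.~Wiedmer. Hesse's redemption: efficient convex polynomial programming. arXiv:2511.03440.
\bibitem[ZS26]{ZS26} H.~Zhou and T.~Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.
\bibitem[ZW26]{ZW26} Z.~Zou and M.~Wang. The serial sampling exponent under functional inequalities. arXiv:2612.37448.
\end{thebibliography}

\appendix
\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|z\|_{L^p}=(\E\|z\|^p)^{1/p}$. Relative entropy is $\KL$ and mutual information is $\I$. The parameter $k$ is an integer. The letters $C$ and $c$ denote positive universal constants that may change from line to line, and $C_0$ is a sufficiently large one. The Bregman divergence of $f$ is
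\[
\Delta(x,y)=f(x)-f(y)-\nabla f(y)^\top(x-y).
\]

\begin{fact}[Transport inequality \cite{Cor17}]\label{fact:transport}
Let $f$ be convex and differentiable. For every probability measure $\nu$, there is a coupling of $X\sim\nu$ and $X_0\sim\mu$ with $\E\Delta(X,X_0)\le\KL(\nu\|\mu)$. If $f$ is $m$-strongly convex, this coupling also satisfies $\E\|X-X_0\|^2\le\frac2m\KL(\nu\|\mu)$.
\end{fact}

\begin{fact}[Moments of polynomials \cite{CW01}]\label{fact:moments}
Under any logconcave probability measure, a polynomial $P$ of degree at most $n$ satisfies $\|P\|_{L^p}\le(Cp)^n\|P\|_{L^1}$ for all $p\ge1$.
\end{fact}

\begin{fact}[Poincar\'e inequality \cite{Kla23}]\label{fact:kls}
Every logconcave probability measure $\mu$ on $\R^d$ satisfies
\[
\mathrm{Var}_\mu\,\phi\le C\log d\cdot\|\Cov(\mu)\|\cdot\E_\mu\|\nabla\phi\|^2.
\]
\end{fact}

The logarithm has since been removed \cite{BKL26}, but we do not need this.

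We use two facts about Gaussian channels. If $g\sim\N(0,I)$ is independent of $z$, then
\begin{equation}\label{eq:channel}
\I(z;\sqrt\lambda\,z+g)\le\frac\lambda2\E\|z-\E z\|^2.
\end{equation}
If $B$ is a Brownian motion independent of $z$ and $Z_s=sz+B_s$, then \cite{Dun70}
\begin{equation}\label{eq:duncan}
\I(z;Z_{[0,t]})=\frac12\int_0^t\E\big\|z-\E[z\mid Z_{[0,s]}]\big\|^2\d s.
\end{equation}

\subsection{Stochastic localization}\label{sec:localization}

We recall Eldan's process \cite{Eld13} in the form given in \cite{EM22}. Let $X\sim\mu$ and $Y_s=sX+B_s$. Given $Y_{[0,s]}$, the law of $X$ has density proportional to
\[
\exp\big(-f(x)+Y_s^\top x-\tfrac s2\|x\|^2\big).
\]
Write $\E_s$ for expectation under this law, and let $\bar x_s$ and $\Sigma_s$ be its mean and covariance. The innovation process $W_s=Y_s-\int_0^s\bar x_r\d r$ is a Brownian motion, and
\[
\d\bar x_s=\Sigma_s\d W_s,\qquad\d\Sigma_s=\sum_{i=1}^dH_{e_i}\d W_{s,i}-\Sigma_s^2\,\d s,
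\]
where $H_u=\E_s[u^\top(x-\bar x_s)\,(x-\bar x_s)(x-\bar x_s)^\top]$. As $s\to\infty$, $\bar x_s$ converges to $X$ in $L^2$. The next estimate is standard, and we include the proof in the form we need.

\begin{lemma}\label{lem:cov}
There is a universal constant $c_0\in(0,\frac16]$ with the following property. Let $\mu$ be logconcave with $\Cov(\mu)\preceq4I$, and let $k\ge\log(2d)$. With probability at least $1-e^{-k}$, we have $\|\Sigma_s-\Sigma_0\|\le\frac18$ for all $s\le\tau=c_0/k^2$.
\end{lemma}

\begin{proof}
Stop the process when $\|\Sigma_s-\Sigma_0\|$ reaches $\frac18$, so that $\|\Sigma_s\|\le5$ throughout. Let $u$ be a unit vector. By Cauchy--Schwarz and Fact~\ref{fact:kls},
\[
\|H_u\|_F^2=\Cov_s\big(u^\top x,\ (x-\bar x_s)^\top H_u(x-\bar x_s)\big)\le C\sqrt{\log d}\,\|H_u\|_F.
\]
The third moment tensor is symmetric, so $\sum_i\|H_{e_i}u\|^2=\|H_u\|_F^2\le Ck$. Hence the martingale part of $\Sigma_s$ has matrix quadratic variation at most $Ck\tau I$ up to time $\tau$. By the matrix Freedman inequality, its norm reaches $\frac1{16}$ with probability at most $2d\exp(-c/(k\tau))$. For small $c_0$, this is at most $e^{-k}$, and the drift has norm at most $25\tau<\frac1{16}$.
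\end{proof}

\end{document}
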